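\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\K{\mathbb{K}}
\def\O{\Omega}
\def\a{\alpha}
\def\p{\partial}
\def\d{\,{\rm d}}
\def\bphi{{\boldsymbol\phi}}
\def\bp{{\boldsymbol p}}
\def\ff{{\mathbf f}}
\def\rr{{\mathbf r}}
\def\Aa{\mathcal{A}}
\def\Dd{\mathcal{D}}
\def\Ee{\mathcal{E}}
\def\Ll{\mathcal{L}}
\def\Mm{\mathcal{M}}
\def\Pp{\mathcal{P}}
\def\Rr{\mathcal{R}}
\def\Vv{\mathcal{V}}
\def\Ww{\mathcal{W}}
\def\Yy{\mathcal{Y}}
\def\Zz{\mathcal{Z}}
\def\wto{\rightharpoonup}
\def\loc{{\rm loc}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

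\begin{document}

\title[Two-phase poromechanics at finite strain]{Global existence for two-phase poromechanics at finite strain without higher gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence for the flow of two immiscible fluids through a hyperelastic porous solid at finite strain, in two and three dimensions and for large data. The solid is a simple polyconvex material: its energy contains neither second gradients of the deformation nor gradients of the porosity. The mobilities are degenerate, the deformation is injective almost everywhere, and the porosity stays positive without a Lagrange multiplier. With an arbitrarily small pore viscosity, we obtain weak solutions for any coupling strength. This holds for all absolutely continuous loads when the permeability is a uniformly elliptic function of the porosity. It holds for generic continuous loads when the permeability also depends on the deformation, as it does for Darcy's law in the current configuration. For the remaining loads, and for weakly coupled media without viscosity, we obtain solutions in the sense of Filippov. These may chatter in time between exact equilibria, but have no spatial microstructure. The main tool is an inequality that bounds the oscillations of the Jacobian of energy minimizers by those of the porosity.
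\end{abstract}

\maketitle

\section{Two-phase poromechanics at finite strain: motivation, formulation and main results}

\subsection{Introduction}
Soils, gels and biological tissues undergo large deformations while fluids move through their pores. The governing equations go back to Biot~\cite{Biot72} and, for several fluids, to Coussy~\cite{Coussy}; see~\cite{SW,KMW} for recent formulations. Existence theory has dealt mostly with their small strain approximation. It covers the linear Biot system~\cite{Showalter}, nonlinear permeabilities~\cite{BGSW} and unsaturated media~\cite{BPY}.

For two fluids with degenerate mobilities, the first global existence theorem is due to Both and Canc\`es~\cite{BC}. They consider a homogeneous, linearly elastic skeleton with linear relative permeabilities, and assume weak coupling and elliptic regularity. Since linear elasticity does not resist the collapse of the pores, they confine the porosity to a fixed interval by a Lagrange multiplier, which they regard as artificial. The multiplier acts when the pores are about to close, and linearized kinematics is then in doubt. It is therefore natural to ask whether the geometrically exact equations have global solutions.

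The obstacle is that a realistic stored energy is not convex. For polyconvex energies, minimizers exist~\cite{Ball77}, but they need not be unique and no global regularity is available. Equilibria can be nowhere $C^1$~\cite{Sz}, and so can solutions of polyconvex gradient flows~\cite{GKY}. The existence results known to us restore compactness by adding higher gradients. Van Oosterhout and Liero~\cite{vOL} treat one diffusing species in a Kelvin--Voigt solid whose energy depends on the second gradient of the deformation. Eiter and Schmeller~\cite{ES} use a similar term for phase separation, and Roub\'\i\v{c}ek and Stefanelli~\cite{RSt} use higher order viscosity. Mielke, Rossi and Savar\'e~\cite{MRS13,MRS18} allow a first order polyconvex energy coupled to a viscous internal variable, but include the gradient of that variable in the energy. We know of no existence theorem for finite strain poroelasticity in three dimensions without such terms, even for one fluid.

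We prove such a theorem here, for two fluids. The medium may be heterogeneous and anisotropic, the relative permeabilities are nonlinear, and no smallness or elliptic regularity is assumed. The results have two restrictions. First, our weak solutions require a pore viscosity, which may be arbitrarily small. Without it we need a weak coupling condition, and we only obtain solutions that are relaxed in time. Second, when the permeability depends on the deformation or degenerates, weak solutions are obtained for generic loads, and relaxed solutions for all loads.

\subsection{The governing equations}
All equations are written in the reference configuration $\O\subset\R^d$, $d\in\{2,3\}$. We denote by $y=x+u$ the deformation and set $J=\det\nabla y$. The volume of the non-wetting ($\a=n$) or wetting ($\a=w$) fluid per unit reference volume is $\phi_\a\ge0$. We write
\[
\bphi=(\phi_n,\phi_w),\qquad \phi=\phi_n+\phi_w,\qquad s=\phi_n/\phi,\qquad \varrho=\rho_n\phi_n+\rho_w\phi_w ,
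\]
where $\rho_\a$ are the constant densities. With gravity $g$, mobilities $k_\a$ and permeability $\K$, the Darcy--Muskat law reads
\be\label{eq:darcy}
\p_t\phi_\a+\dive Q_\a=0,\qquad Q_\a=-k_\a(s)\,\K(x,\nabla y,\phi)\nabla(p_\a-\rho_\a g\cdot y).
\ee
If the medium has a scalar permeability $K$ in the current configuration, then $\K=KJ(\nabla y)^{-1}(\nabla y)^{-T}$. The phase pressures derive from a convex capillary energy $\gamma$:
\be\label{eq:press}
p_n=\Pi+\gamma(s)+(1-s)\gamma'(s),\qquad p_w=\Pi+\gamma(s)-s\gamma'(s).
\ee
Their common part is
\be\label{eq:Pi}
\Pi=M\theta+h'(\phi)+\eta\,\p_t\phi,\qquad \theta=\phi-\phi_r-b(J-1).
\ee
Here $M$ is the Biot modulus, $b$ the Biot coefficient and $\phi_r$ the porosity at rest. The convex function $h$ blows up as the pores close, and $h'(\phi)$ takes the place of the multiplier of~\cite{BC}. The constant $\eta\ge0$ is the pore, or compaction, viscosity, see~\cite{BN,YP}. It acts on the scalar $\phi$ only, and the response to shear is purely elastic.

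The skeleton has a stored energy $W$ and is in equilibrium under the weight of the fluids and a dead load $f(t)$. The load includes the weight of the solid and the surface tractions. In the bulk,
\be\label{eq:mom}
-\dive\big(\p_FW(x,\nabla y)-bM\theta\cof\nabla y\big)=f+\varrho g .
\ee
As is usual in nonlinear elasticity, we understand~\eqref{eq:mom} in the strong sense that $y(t)$ minimizes
\be\label{eq:E}
\Ee(y;\bphi,f)=\int_\O\Big(W(x,\nabla y)+\frac M2\theta^2\Big)-\langle f+\varrho g,u\rangle
\ee
at the current fluid contents. Following~\cite{BC}, we impose $u=0$ and $p_\a=p_\a^D$ on a part $\Gamma^D$ of $\p\O$, and no flux on the rest. The initial condition is $\bphi(0)=\bphi^0$.

\subsection{A thermodynamic viewpoint}
The total free energy is
\[
\mathcal F=\Ee(y;\bphi,f)+\int_\O\big(\phi\gamma(s)+h(\phi)-\varrho\, g\cdot x\big).
\]
With $\Phi_\a=p_\a-\rho_\a g\cdot y$, smooth solutions satisfy
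\[
\frac{{\rm d}\mathcal F}{{\rm d}t}+\int_\O\Big(\eta|\p_t\phi|^2+\sum_\a k_\a\K\nabla\Phi_\a\cdot\nabla\Phi_\a\Big)
=-\langle\dot f,u\rangle-\sum_\a\int_{\Gamma^D}\Phi_\a\, Q_\a\cdot\mathbf n .
\]
This identity leaves two kinds of oscillations uncontrolled. In space, it bounds the gradient of a pressure, but $\phi$ and $J$ may oscillate together while the pressure stays constant. In time, it gives no bound on $\p_ty$, so the deformation may switch arbitrarily fast between different minimizers of~\eqref{eq:E}. The proof consists in dealing with these two phenomena.

\subsection{Weak formulation and main results}
We first pass to the global pressure of~\cite{CJ}. Let $\gamma^*(c)=\max_{0\le s\le1}(cs-\gamma(s))$ and $S=(\gamma^*)'$. Under Assumption (H4) below, $S$ is continuous. It is the inverse of $\gamma'$ on the interval $\gamma'((0,1))$, and equals $0$ to the left and $1$ to the right of it. We read~\eqref{eq:press} as
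\be\label{eq:graph}
s=S(p_n-p_w),\qquad \Pi=\Pi(\bp):=p_w+\gamma^*(p_n-p_w).
\ee
Set $k=k_n+k_w$, and define $\psi$ and $\beta$ by
\[
\psi(S(c))=\int_0^c\frac{k_nk_w}{k}(S(a))\d a,\qquad
\beta(S(c))=\int_0^c\Big(\frac{k_n}{k}(S(a))-S(a)\Big)\d a-\gamma^*(0).
\]
Both integrands are bounded by $CS(1-S)$. This function is integrable on $\R$, because $\gamma^*(c)\ge\max(-\gamma(0),c-\gamma(1))$. Hence $\psi$ and $\beta$ are well defined and continuous on $[0,1]$, and $\psi$ is strictly increasing. The global pressure is $P=\Pi+\beta(s)$. Both $P$ and $\psi(s)$ are $C^1$ and Lipschitz functions of $\bp=(p_n,p_w)$, and
\be\label{eq:global}
k\nabla P=k_n\nabla p_n+k_w\nabla p_w,\qquad k_\a\nabla p_\a=k_\a\nabla P+\epsilon_\a\nabla\psi(s),
\ee
where $\epsilon_n=1$ and $\epsilon_w=-1$. We denote by $P^D$ and $s^D$ the functions associated with $\bp^D$.

We fix exponents
\[
m>d,\qquad \frac d2<r\le\infty,\qquad \frac2m+\frac1r<1,\qquad \frac1q=\frac12+\frac1{2r}.
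\]
Then $q'<m$, and $W^{1,q}(\O)$ is compactly embedded in $L^2(\O)$. A subscript $D$ on a Sobolev space means zero trace on $\Gamma^D$, and $X=W^{1,m}_D(\O)^d$. We write $\|\cdot\|$ for the norm of $L^2(\O)$ and $\|v\|_M^2=\int_\O Mv^2$. The admissible deformations are
\[
\Yy=\Big\{y\in x+X\ :\ W(\cdot,\nabla y)\in L^1(\O),\ J\in L^2(\O),\ \int_\O J\le|y(\O)|\Big\}.
\]
By (H2) below they satisfy $J>0$ a.e., and the last condition makes them injective a.e.~\cite{CN}. A pair $\bphi\in L^2(\O;\R_+^2)$ is \emph{admissible} if $h(\phi)\in L^1(\O)$. By (H3), this implies $\phi>0$ a.e.

\begin{Def}\label{def:resp}
Let $\bphi$ be admissible, with $\psi(s)-\psi(s^D)\in W^{1,q}_D(\O)$, and let $f\in X'$. A \emph{response} to $(\bphi,f)$ is a tuple
\[
(y,P,\sigma,Q_n,Q_w)\in\Yy\times(P^D+W^{1,q}_D(\O))\times L^2(\O)\times L^q(\O)^d\times L^q(\O)^d
\]
such that $y$ minimizes $\Ee(\cdot;\bphi,f)$ on $\Yy$ and
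\begin{align}
P&=M\big(\phi-\phi_r-b(J-1)\big)+h'(\phi)+\sigma+\beta(s),\label{eq:R1}\\
Q_\a&=-\K(x,\nabla y,\phi)\big(k_\a(s)\nabla(P-\rho_\a g\cdot y)+\epsilon_\a\nabla\psi(s)\big),\label{eq:R2}\\
\int_\O\sigma\zeta&=\eta\int_\O(Q_n+Q_w)\cdot\nabla\zeta\qquad\text{for all }\zeta\in W^{1,q'}_D(\O).\label{eq:R3}
\end{align}
\end{Def}

\begin{Def}\label{def:weak}
Let $\bphi:\R_+\to L^2(\O)^2$ be weakly continuous with admissible values. Assume that $\int_\O h(\phi)$ is locally bounded and that $\psi(s)-\psi(s^D)\in L^2_\loc(\R_+;W^{1,q}_D(\O))$.
\begin{enumerate}[(i)]
\item A \emph{global weak solution} consists of such a $\bphi$ and of a measurable map $t\mapsto(y,P,\sigma,Q_n,Q_w)$, locally square integrable in the spaces above, whose value is a response to $(\bphi(t),f(t))$ for a.e.\ $t$, and which satisfies
\be\label{eq:cons}
\int_\O\phi_\a(t)\zeta=\int_\O\phi_\a^0\zeta+\int_0^t\!\!\int_\O Q_\a\cdot\nabla\zeta\qquad\text{for all }t\ge0,\ \zeta\in W^{1,q'}_D(\O),\ \a\in\{n,w\}.
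\ee
\item A \emph{global relaxed solution} is defined in the same way, except that the response depends measurably on $(t,\omega)\in\R_+\times(0,1)$, and that $Q_\a$ is replaced in~\eqref{eq:cons} by its mean $\overline Q_\a=\int_0^1Q_\a\d\omega$.
\end{enumerate}
\end{Def}

For a weak solution, \eqref{eq:R3} and~\eqref{eq:cons} give $\sigma=\eta\,\p_t\phi$. Relaxed solutions are the analogue of Filippov's solutions~\cite{Fil}, with $\omega$ as a fast time. The fluid contents do not depend on $\omega$, each $y(t,\omega)$ is a true minimizer, and no average is taken in space. A bar will always denote the mean in $\omega$.

We make the following assumptions.
\begin{enumerate}[(H1)]
\item The domain $\O$ is bounded, connected and Lipschitz, and $\Gamma^D$ has positive surface measure. The functions $M,b,\phi_r,\lambda$ belong to $L^\infty(\O)$, with $\lambda\ge0$ and with $M,b$ bounded below by a positive constant.
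\item For some $a>0$,
\[
W(x,F)=a|F|^m+\frac{\lambda(x)}2(\det F-1)^2+G(x,F,\cof F,\det F).
\]
The Borel function $G$ takes values in $[0,+\infty]$. It is convex and lower semicontinuous in its last three arguments, and equals $+\infty$ when the last one is nonpositive. Moreover $W(\cdot,{\rm Id})\in L^1(\O)$.
\item The function $h:\R\to[0,+\infty]$ is convex and lower semicontinuous. Its domain is a nonempty open interval $I\subset(0,\infty)$, on which it is $C^1$.
\item The function $\gamma\in C([0,1];\R_+)\cap C^1((0,1))$ is strictly convex. The mobilities are continuous on $[0,1]$, with $0<k_n(s)\le Cs$ for $s>0$ and $0<k_w(s)\le C(1-s)$ for $s<1$.
\item The matrix $\K(x,F,\phi)$ is symmetric positive definite, measurable in $x$, and continuous on $\{\det F>0\}\times I$. If $r=\infty$, then $\K$ and $\K^{-1}$ are bounded. If $r<\infty$, then
\[
|\K|^r+|\K^{-1}|^r\le C\big(1+W(x,F)+h(\phi)\big).
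\]
\item The pair $\bphi^0$ is admissible, $\bp^D\in W^{1,\infty}(\O)^2$, and $f\in C(\R_+;X')$.
\end{enumerate}

Let us comment on these assumptions. (H2) is Ball's polyconvexity, with a coercive term singled out. It allows frame-indifferent Ogden materials whose energy blows up as $J\to0$. (H3) allows $h(\phi)=\phi-1-\log\phi$. One may also take $I=(0,\phi^\sharp)$ with $\phi^\sharp<1$, and $W=+\infty$ for $J\le\phi^\sharp$. The Eulerian porosity $\phi/J$ then stays in $(0,1)$. (H4) allows unbounded capillary pressures. The choice $k_n=s$, $k_w=1-s$, $\rho_n=\rho_w$ gives the single-phase system for $(\phi,y)$.

(H5) covers Darcy's law in the current configuration, with a permeability that vanishes at pore closure. For instance, let $d=3$ and $K=K_0(\phi/J)^3$. Then $|\K|\le C\phi^3J^{-4}|F|^4$ and $|\K^{-1}|\le C\phi^{-3}|F|^8$. So (H5) holds with $r=2$ if $m\ge22$, $G\ge cJ^{-22}$ and $h\ge c(\phi^{22}+\phi^{-22})$ for some $c>0$.

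\medskip
Our main result is the following.

\begin{thm}\label{thm:main}
Assume (H1)--(H6) and $\eta>0$. There exists a global weak solution in each of the following cases.
\begin{enumerate}[(a)]
\item The permeability $\K=\K(x,\phi)$ does not depend on $F$, $r=\infty$, and $f\in W^{1,1}_\loc(\R_+;X')$.
\item The permeability is arbitrary, and $f$ belongs to a dense $G_\delta$ subset $\Rr$ of $C(\R_+;X')$ which depends only on $\O$, $\Gamma^D$ and $m$.
\end{enumerate}
Moreover, there is an explicit bounded body force $f_\star$, H\"older continuous in time with every exponent below $1$, such that $f_0+\delta f_\star\in\Rr$ for every locally Lipschitz load $f_0$ and every $\delta>0$.
\end{thm}

It is deduced from the next theorem, which also covers the inviscid case.

\begin{thm}\label{thm:relaxed}
Assume (H1)--(H6). There exists a global relaxed solution if $\eta>0$. There also exists one if
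\be\label{eq:weakc}
\eta=0,\qquad \esssup_\O\frac{Mb^2}{\lambda}<1,\qquad f\in W^{1,1}_\loc(\R_+;X').
\ee
Whenever $\Ee(\cdot;\bphi(t),f(t))$ has a unique minimizer for a.e.\ $t$, the mean of a relaxed solution is a weak solution.
\end{thm}

The coupling condition in~\eqref{eq:weakc} has the same form as the one in~\cite{BC}, with the elliptic regularity constant replaced by $1$.

\begin{rem}[Balance of forces]
Assume that $W(x,\cdot)$ is finite and $C^1$ on $\{\det F>0\}$, with $|\p_FW\,F^T|\le C(1+W)$. This holds for the usual Ogden energies. Let $\varphi\in C^1_c(\R^d)^d$ vanish on $\Gamma^D$. The variations $y+\varepsilon\varphi\circ y$ stay in $\Yy$ for small $\varepsilon$, and Ball's argument~\cite[Theorem 2.4]{Ball02} shows that each minimizer satisfies
\[
\int_\O\big(\p_FW(x,\nabla y)\nabla y^T-bM\theta J\,{\rm Id}\big):(\nabla\varphi)\circ y=\langle f+\varrho g,\varphi\circ y\rangle .
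\]
This is~\eqref{eq:mom} in the current configuration.
\end{rem}

\begin{rem}[Why a condition appears in (b)]\label{rem:toy}
A gradient flow whose mobility depends on an equilibrated variable can fail to have solutions, already in finite dimensions. Let $z=(z',z_3)\in\R^2\times\R$, $e=(\cos\xi,\sin\xi)$ and $E(z,\xi)=z'\cdot e-z_3$. Since $(e,-1)\cdot(-e^\perp,-1)=1$, there is a smooth positive definite matrix $A(\xi)$ with $A\nabla_zE=-(e^\perp,1)$. The system $\dot z=-A\nabla_zE$, $\p_\xi E=0$ then reads $\dot z'=e^\perp$, $\dot z_3=1$, $z'\cdot e^\perp=0$. It forces both $|z'|$ to be constant and $|\dot z'|=1$, so it has no solution with $z'(0)=0$.
\end{rem}

The proof uses a staggered time discretization. Oscillations in space are removed by Proposition~\ref{prop:osc}, which bounds the oscillations of $J$ by those of $\phi$. Combined with~\eqref{eq:Pi}, it shows that the compactness of the porosity propagates in time. Oscillations in time are recorded by the variable $\omega$. In case (a) we show that they do not affect the fluxes. In case (b) we show that the minimizer is unique at almost every time.

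Several ingredients are borrowed. The discrete flow problem is solved by freezing the mobilities, as in~\cite{BC}. Propagating compactness by a Gronwall argument is an idea of Lions for compressible fluids~\cite{Lions}. Young measures in time and marginal energies are used as in~\cite{RS,MRS13}. The argument for (a) adapts that of Bressan, Cellina and Colombo~\cite{BCC}. Small vibrations are used in control theory to smooth discontinuous nonlinearities~\cite{ZS}, and this suggested (b).

\section{The mechanical problem}

\subsection{Minimizers and their oscillations}
Let $\Ll=L^2(\O)\times X'$. For $\ell=(\vartheta,\ff)\in\Ll$ and $y\in\Yy$, set
\[
\Xi(y)=(J-1,u),\qquad \langle\ell,\Xi(y)\rangle=\int_\O Mb\,\vartheta\,(J-1)+\langle\ff,u\rangle,\qquad
\Ww(y)=\int_\O\Big(W(x,\nabla y)+\frac{Mb^2}2(J-1)^2\Big).
\]
Let $z(\bphi)=(\phi-\phi_r,\varrho g)\in\Ll$. Expanding $\theta^2$ gives
\be\label{eq:split}
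\Ee(y;\bphi,f)=\Ww(y)-\langle\ell,\Xi(y)\rangle+\tfrac12\|\phi-\phi_r\|_M^2\qquad\text{for }\ell=z(\bphi)+(0,f).
\ee
We denote by $\Mm(\ell)$ the set of minimizers of $\Ww-\langle\ell,\Xi\rangle$ on $\Yy$, and by $-V(\ell)$ the minimal value.

We use two classical facts about a sequence $y^\nu\wto y$ in $W^{1,m}$, $m>d$. The minors of $\nabla y^\nu$ converge weakly in $L^1$, so that the integral of $G$ is lower semicontinuous~\cite{Ball77}. The inequality $\int_\O J\le|y(\O)|$ passes to the limit~\cite{CN}. Consequently, if $y^\nu\in\Yy$ and $\Ww(y^\nu)$ is bounded, then $y\in\Yy$, $J^\nu\wto J$ in $L^2$, and $\Ww(y)\le\liminf\Ww(y^\nu)$.

\begin{lem}\label{lem:min}
For every $\ell\in\Ll$ the set $\Mm(\ell)$ is nonempty, and its elements satisfy
\be\label{eq:minbound}
\int_\O W(x,\nabla y)+\|u\|_X^m+\|J\|^2\le C(1+\|\ell\|_\Ll^2).
\ee
The function $V$ is locally Lipschitz. For $y\in\Mm(\ell)$ and $y'\in\Mm(\ell')$,
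\be\label{eq:convex}
V(\ell')-V(\ell)\ge\langle\ell'-\ell,\Xi(y)\rangle,\qquad \langle\ell'-\ell,\Xi(y')-\Xi(y)\rangle\ge0 .
\ee
\end{lem}
\begin{proof}
By (H1), (H2) and Poincar\'e's inequality, the left-hand side of~\eqref{eq:minbound} is at most $C(1+\Ww(y))$. Comparison with the identity map and Young's inequality give~\eqref{eq:minbound} along minimizing sequences, and the direct method applies. The first inequality in~\eqref{eq:convex} follows by using $y$ as a competitor for $\ell'$. Exchanging the roles of $\ell$ and $\ell'$ gives the second one and, with~\eqref{eq:minbound}, the Lipschitz bound.
\end{proof}

Set
\[
\kappa=\esssup_\O\frac{2Mb^2}{\lambda+Mb^2}\in(0,2].
\]
The coupling condition in~\eqref{eq:weakc} means that $\kappa<1$.

\begin{prop}\label{prop:osc}
Let $\vartheta^\nu\wto\vartheta$ in $L^2(\O)$ and $\ff^\nu\to\ff$ in $X'$. Let $y^\nu\in\Mm(\vartheta^\nu,\ff^\nu)$, with $y^\nu\wto y$ in $W^{1,m}$. Then $y\in\Yy$ and
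\be\label{eq:osc}
\|b(J^\nu-J)\|_M\le\kappa\|\vartheta^\nu-\vartheta\|_M+o(1).
\ee
If $\vartheta^\nu\to\vartheta$ strongly, then $y\in\Mm(\vartheta,\ff)$, $y^\nu\to y$ in $W^{1,m}$, and $J^\nu\to J$ in $L^2$.
\end{prop}
\begin{proof}
By~\eqref{eq:minbound}, $y\in\Yy$ and $J^\nu\wto J$ in $L^2$. The limit $y$ need not be a minimizer, but it is a competitor for $y^\nu$. Hence
\[
\Ww(y^\nu)-\Ww(y)\le\int_\O Mb\,\vartheta^\nu(J^\nu-J)+\langle\ff^\nu,u^\nu-u\rangle=\int_\O Mb(\vartheta^\nu-\vartheta)(J^\nu-J)+o(1).
\]
On the left, we use the lower semicontinuity of the integral of $G$ and expand the square $(J^\nu-1)^2$ around $J$. This gives
\be\label{eq:defect}
a\big(\|\nabla y^\nu\|_{L^m}^m-\|\nabla y\|_{L^m}^m\big)+\frac12\int_\O(\lambda+Mb^2)(J^\nu-J)^2\le\|\vartheta^\nu-\vartheta\|_M\,\|b(J^\nu-J)\|_M+o(1).
\ee
The first term has a nonnegative lower limit. The second is at least $\kappa^{-1}\|b(J^\nu-J)\|_M^2$. This proves~\eqref{eq:osc}.

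If $\vartheta^\nu\to\vartheta$ strongly, then~\eqref{eq:defect} gives $J^\nu\to J$ in $L^2$ and $\|\nabla y^\nu\|_{L^m}\to\|\nabla y\|_{L^m}$. Strong convergence of $\nabla y^\nu$ follows from the uniform convexity of $L^m$. Finally, the minimality of $y^\nu$ against any fixed competitor passes to the limit by lower semicontinuity.
\end{proof}

\subsection{Uniqueness of the minimizer for generic loads}
Fix a sequence $(e_i)_{i\ge1}$ in $C_c^\infty(\O)^d$, with $|e_i|\le1$, whose span is dense in $L^2(\O)^d$.

\begin{Def}\label{def:R}
A load $f\in C(\R_+;X')$ belongs to $\Rr$ if, for all integers $i,N\ge1$, there exist $A>0$ and $\Lambda\ge N$ such that $A\Lambda\ge N$ and
\be\label{eq:agit}
\max_{0\le t\le N,\ 0\le t'-t\le2\pi/\Lambda}\big\|f(t')-f(t)-A(\sin\Lambda t'-\sin\Lambda t)\,e_i\big\|_{X'}<\frac AN .
\ee
\end{Def}

Choose a sequence $(i_j)_{j\ge1}$ that takes every positive integer value infinitely often, and set
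\[
f_\star(t)=\sum_{j\ge1}A_j\sin(\Lambda_jt)\,e_{i_j},\qquad \Lambda_j=(j!)^j,\qquad A_j=j!/\Lambda_j .
\]
Since $\sum_jA_j\Lambda_j^\mu<\infty$ for all $\mu<1$, the map $f_\star$ is bounded and $\mu$-H\"older continuous with values in $L^\infty(\O)^d$.

\begin{lem}\label{lem:R}
The set $\Rr$ is a dense $G_\delta$ for the topology of locally uniform convergence. It contains $f_0+\delta f_\star$ for all locally Lipschitz $f_0$ and all $\delta>0$.
\end{lem}
\begin{proof}
For fixed $(i,N)$, the condition in Definition~\ref{def:R} is open. It is also dense: for any continuous $f$ and any $A>0$, the load $f+A\sin(\Lambda t)e_i$ satisfies it when $\Lambda$ is large. Baire's theorem gives the first claim.

For the second, take $j$ large with $i_j=i$, and set $A=\delta A_j$ and $\Lambda=\Lambda_j$. We have $\sum_{l>j}A_l\le CA_j/j$ and $\sum_{l<j}A_l\Lambda_l\le2(j-1)!$. The left-hand side of~\eqref{eq:agit} is therefore at most $C(A_j/j+(j-1)!/\Lambda_j)\le CA_j/j$, with $C$ independent of $j$. Also $A\Lambda=\delta j!\to\infty$.
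\end{proof}

\begin{prop}\label{prop:unique}
Let $f\in\Rr$, $z\in W^{1,1}_\loc(\R_+;\Ll)$ and $\ell=z+(0,f)$. Then $\Mm(\ell(t))$ is a singleton for a.e.\ $t$.
\end{prop}
\begin{proof}
For $i\ge1$ and rationals $c_-<c_+$, let $B$ be the set of times $t$ at which $\Mm(\ell(t))$ contains an element with $\langle e_i,u\rangle\le c_-$ and another with $\langle e_i,u\rangle\ge c_+$. These countably many sets cover all times of non-uniqueness. They are closed by Proposition~\ref{prop:osc}. It suffices to show that $|B|=0$.

Otherwise, let $t\in B$ be a density point of $B$ at which $z$ is differentiable. Such a point exists because $\Ll$ is reflexive. Take $N$ large, and $A,\Lambda$ as in Definition~\ref{def:R}. For $t'\in B\cap[t,t+2\pi/\Lambda]$, put $\Delta=\sin\Lambda t'-\sin\Lambda t$. Since $\|z(t')-z(t)\|_\Ll\le C/\Lambda\le CA/N$, we have
\[
\big\|\ell(t')-\ell(t)-(0,A\Delta\,e_i)\big\|_\Ll\le CA/N,
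\]
with $C$ independent of $N$ and $t'$. Both $t$ and $t'$ lie in $B$. Whatever the sign of $\Delta$, we can thus choose $y\in\Mm(\ell(t))$ and $y'\in\Mm(\ell(t'))$ with
\[
\Delta\,\langle e_i,u'-u\rangle\le-|\Delta|(c_+-c_-).
\]
Then~\eqref{eq:convex} and~\eqref{eq:minbound} give $0\le-A|\Delta|(c_+-c_-)+CA/N$, that is $|\Delta|\le C/N$. Over one period, the sine stays within $C/N$ of a given value only on a set of relative measure $O(N^{-1/2})$. So the relative measure of $B$ in $[t,t+2\pi/\Lambda]$ tends to $0$ as $N\to\infty$. As $\Lambda\ge N$, this contradicts the choice of $t$.
\end{proof}

\section{The semi-discrete in time system}

\subsection{The scheme}
Let $\tau\in(0,1]$, $t_j=j\tau$ and $f^j=f(t_j)$. Given an admissible $\bphi^{j-1}$, we set $\ell^{j-1}=z(\bphi^{j-1})+(0,f^{j-1})$, choose
\[
y^{j-1}\in\Mm(\ell^{j-1}),\qquad\text{and put}\qquad \K^{j-1}=\K(x,\nabla y^{j-1},\phi^{j-1}).
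\]
By (H5), $\K^{j-1}$ and its inverse belong to $L^r$. For any such matrix field $\K$ and any vector field $Y$, H\"older's inequality gives
\be\label{eq:holder}
\frac{\|Y\|_{L^q}^2}{\|\K^{-1}\|_{L^r}}\le\int_\O\K Y\cdot Y,\qquad
\frac{\|\K Y\|_{L^q}^2}{\|\K\|_{L^r}}\le\int_\O\K Y\cdot Y\le\|\K\|_{L^r}\|Y\|_{L^{q'}}^2 .
\ee
Hence $\Vv=\{\zeta\in W^{1,q}_D(\O):\int_\O\K^{j-1}\nabla\zeta\cdot\nabla\zeta<\infty\}$ is a Hilbert space. It contains $W^{1,q'}_D(\O)$ and is compactly embedded in $L^2(\O)$.

We look for $\bp^j\in\bp^D+\Vv^2$ and an admissible $\bphi^j$ such that, with $v^j=(\phi^j-\phi^{j-1})/\tau$,
\begin{gather}
s^j=S(p_n^j-p_w^j),\qquad
\Pi(\bp^j)=M\big(\phi^j-\phi_r-b(J^{j-1}-1)\big)+h'(\phi^j)+\eta v^j,\label{eq:d1}\\
\int_\O\frac{\phi_\a^j-\phi_\a^{j-1}}\tau\,\zeta=\int_\O Q_\a^j\cdot\nabla\zeta\qquad\text{for all }\zeta\in\Vv,\ \a\in\{n,w\},\label{eq:d2}
\end{gather}
where
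\[
Q_\a^j=-(k_\a(s^j)+\tau)\,\K^{j-1}\nabla\Phi_\a^j,\qquad \Phi_\a^j=p_\a^j-\rho_\a g\cdot y^{j-1}.
\]

\begin{prop}\label{prop:step}
The problem~\eqref{eq:d1}--\eqref{eq:d2} has a solution.
\end{prop}
\begin{proof}
For fixed $x$, the right-hand side of the second relation in~\eqref{eq:d1} is an increasing bijection from $I$ onto $\R$ as a function of $\phi^j$, by (H3). Its inverse $R(x,\cdot)$ is positive, increasing and uniformly Lipschitz, and $R(\cdot,0)\in L^2(\O)$. Let $\widehat R(x,c)=\int_0^cR(x,c')\d c'$. The function $\Pi$ is convex and $C^1$, with gradient $(S,1-S)$. So $\bp\mapsto\widehat R(x,\Pi(\bp))$ is convex and $C^1$, with gradient
\[
\bphi(x,\bp)=R(x,\Pi(\bp))\,\big(S(p_n-p_w),\,1-S(p_n-p_w)\big)
\]
of at most linear growth.

Given a measurable $\tilde s:\O\to[0,1]$, consider on $\bp^D+\Vv^2$ the functional
\[
\int_\O\Big(\widehat R(x,\Pi(\bp))-\bphi^{j-1}\cdot\bp+\frac\tau2\sum_\a(k_\a(\tilde s)+\tau)\,\K^{j-1}\nabla\Phi_\a\cdot\nabla\Phi_\a\Big),\qquad \Phi_\a=p_\a-\rho_\a g\cdot y^{j-1}.
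\]
It is continuous, strictly convex and coercive, uniformly in $\tilde s$. Its minimizer $\bp$ is bounded independently of $\tilde s$. It is the unique solution of~\eqref{eq:d2} with $\bphi^j=\bphi(x,\bp)$ and with $k_\a(\tilde s)$ in place of $k_\a(s^j)$.

The map $\tilde s\mapsto S(p_n-p_w)$ sends $L^2(\O;[0,1])$ into a compact subset of itself. It is continuous. Indeed, if $\tilde s^\nu\to\tilde s$, then a subsequence of $\bp^\nu-\bp^D$ converges weakly in $\Vv^2$ and strongly in $L^2$. Dominated convergence lets us pass to the limit in the equation, and uniqueness identifies the limit. Schauder's theorem gives a fixed point.

Finally, \eqref{eq:d1} shows that $h'(\phi^j)\in L^2(\O)$. For any $c\in I$ we have $h(\phi^j)\le h(c)+h'(\phi^j)(\phi^j-c)$, so $\bphi^j$ is admissible.
\end{proof}

\subsection{Uniform estimates with respect to $\tau$}
For $v\in L^2(\O)$ and $Q=(Q_n,Q_w)\in(L^q(\O)^d)^2$, define
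\[
\rr(v,Q)=\Big(v,\ \varphi\mapsto\sum_\a\rho_\a\int_\O Q_\a\cdot\nabla(g\cdot\varphi)\Big)\in\Ll .
\]
This makes sense because $q'<m$. By~\eqref{eq:d2}, $z(\bphi^j)-z(\bphi^{j-1})=\tau\,\rr(v^j,Q^j)$. We set
\[
\Pp^j=\langle\rr(v^j,Q^j),\Xi(y^{j-1})\rangle,\qquad \Dd^j=-\sum_\a\int_\O Q_\a^j\cdot\nabla\Phi_\a^j\ge0,\qquad E^j=1+\|\phi^j\|^2+\int_\O h(\phi^j).
\]
The first inequality in~\eqref{eq:convex} becomes
\be\label{eq:work}
\tau\Pp^j+\langle f^j-f^{j-1},u^{j-1}\rangle\le V(\ell^j)-V(\ell^{j-1}).
\ee
Let $P^j=\Pi(\bp^j)+\beta(s^j)$. From now on we assume that either $\eta>0$ or~\eqref{eq:weakc} holds. Constants may depend on the data, on $\eta$ and on a time horizon $T$, but not on $\tau$. Indices are restricted to $t_j\le T+1$.

\begin{prop}\label{prop:est}
The discrete solutions satisfy
\begin{gather}
\max_jE^j+\sum_j\tau\big(\eta\|v^j\|^2+\Dd^j\big)\le C,\label{eq:est1}\\
\|P^j\|_{W^{1,q}}+\|\psi(s^j)\|_{W^{1,q}}+\|Q_\a^j\|_{L^q}\le C\big(1+\sqrt{\Dd^j}\big),\label{eq:est2}\\
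\Big\|Q_\a^j+\K^{j-1}\big(k_\a(s^j)\nabla(P^j-\rho_\a g\cdot y^{j-1})+\epsilon_\a\nabla\psi(s^j)\big)\Big\|_{L^q}\le C\sqrt{\tau\Dd^j}.\label{eq:est3}
\end{gather}
Moreover, $P^j-P^D$ and $\psi(s^j)-\psi(s^D)$ belong to $W^{1,q}_D(\O)$.
\end{prop}
\begin{proof}
By~\eqref{eq:minbound}, (H5) and Young's inequality, which applies since $2/m+1/r<1$,
\be\label{eq:mechE}
\|u^j\|_X^m+\|J^j\|^2+\int_\O|\K^j|\big(1+|\nabla u^j|^2\big)\le CE^j .
\ee
Also, $\K^j$ and its inverse are bounded in $L^r$ in terms of $E^j$. The Cauchy--Schwarz inequality gives, for any vector field $Y$,
\be\label{eq:CS}
\Big|\int_\O Q_\a^j\cdot Y\Big|\le C\sqrt{\Dd^j}\,\Big(\int_\O|\K^{j-1}||Y|^2\Big)^{1/2}.
\ee

By the definition of $\gamma^*$, we have $\bp\cdot\bphi\le\phi\,\Pi(\bp)+\phi\gamma(s)$, with equality when $s=S(p_n-p_w)$. Together with~\eqref{eq:d1} and convexity, this yields
\[
\int_\O(\bp^j-\bp^D)\cdot(\bphi^j-\bphi^{j-1})\ge\Aa(\bphi^j)-\Aa(\bphi^{j-1})+\tau\eta\|v^j\|^2-\tau\int_\O Mb(J^{j-1}-1)v^j,
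\]
where
\[
\Aa(\bphi)=\int_\O\Big(\phi\gamma(s)+h(\phi)+\frac M2(\phi-\phi_r)^2-\bp^D\cdot\bphi\Big).
\]
We test~\eqref{eq:d2} with
\[
\zeta=p_\a^j-p_\a^D-\rho_\a g\cdot u^{j-1}=\Phi_\a^j-(p_\a^D-\rho_\a g\cdot x)\in\Vv
\]
and sum over $\a$. The term containing $\nabla(p_\a^D-\rho_\a g\cdot x)$ is estimated by~\eqref{eq:CS} and~\eqref{eq:mechE}. We obtain
\be\label{eq:energy}
\Aa(\bphi^j)-\Aa(\bphi^{j-1})+\tau\eta\|v^j\|^2+\frac\tau2\Dd^j\le\tau\Pp^j+C\tau E^{j-1}.
\ee

Suppose that $\eta>0$. Then~\eqref{eq:mechE} and~\eqref{eq:CS} give $\Pp^j\le\frac\eta2\|v^j\|^2+\frac14\Dd^j+CE^{j-1}$. Since $\Aa(\bphi^j)\ge cE^j-C$ for some $c>0$, the discrete Gronwall lemma gives~\eqref{eq:est1}. No time regularity of $f$ was used.

Suppose now that~\eqref{eq:weakc} holds. We insert~\eqref{eq:work} in~\eqref{eq:energy}. The quantity $\mathcal G^j=\Aa(\bphi^j)-V(\ell^j)$ then satisfies
\[
\mathcal G^j-\mathcal G^{j-1}+\frac\tau2\Dd^j\le C\big(\tau+\|f^j-f^{j-1}\|_{X'}\big)E^{j-1}.
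\]
By~\eqref{eq:split},
\[
\mathcal G^j=\Ee(y^j;\bphi^j,f^j)+\int_\O\big(\phi^j\gamma(s^j)+h(\phi^j)-\bp^D\cdot\bphi^j\big).
\]
Here $\lambda$ is bounded away from $0$, so $\int_\O(W+\frac M2\theta^2)\ge c(\|u\|_X^m+\|\phi\|^2)-C$. The remaining terms are bounded below by $\int_\O h(\phi)-C(1+\|\phi\|)(1+\|u\|_X)$. Since $m>2$, we get $\mathcal G^j\ge cE^j-C$. As $\sum_j\|f^j-f^{j-1}\|_{X'}\le C$, Gronwall's lemma gives~\eqref{eq:est1} again.

It now follows from~\eqref{eq:holder} that
\[
\|k_\a(s^j)\nabla\Phi_\a^j\|_{L^q}+\|Q_\a^j\|_{L^q}+\sqrt\tau\,\|\K^{j-1}\nabla\Phi_\a^j\|_{L^q}\le C\sqrt{\Dd^j}.
\]
The boundary conditions on $P^j$ and $\psi(s^j)$ hold because these are Lipschitz functions of $\bp^j$. Since $k$ is bounded away from $0$, \eqref{eq:global} and Poincar\'e's inequality give~\eqref{eq:est2}. By~\eqref{eq:global}, the function estimated in~\eqref{eq:est3} is $-\tau\K^{j-1}\nabla\Phi_\a^j$. This completes the proof.
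\end{proof}

\section{Passing to the limit $\tau\to0$}\label{sec:limit}

For $t\in(t_{j-1},t_j]$, we denote by $\bphi_\tau,s_\tau,P_\tau,v_\tau,Q_\tau,\Dd_\tau,\Pp_\tau$ the values with index $j$, and set $\Pi_\tau=\Pi(\bp^j)$. We denote by $\underline\bphi_\tau,y_\tau,u_\tau,J_\tau,\K_\tau,f_\tau$ the values with index $j-1$.

By~\eqref{eq:d2} and Proposition~\ref{prop:est}, $\bphi_\tau$ is bounded in $L^\infty(0,T;L^2)$ and
\[
\|\phi_{\a,\tau}(t)-\phi_{\a,\tau}(t')\|_{(W_D^{1,q'})'}\le C(|t-t'|+\tau)^{1/2}.
\]
The Arzel\`a--Ascoli argument gives a sequence $\tau\to0$ and a weakly continuous $\bphi$, with $\bphi(0)=\bphi^0$, such that
\be\label{eq:weakconv}
\bphi_\tau(t)\wto\bphi(t)\quad\text{and}\quad\underline\bphi_\tau(t)\wto\bphi(t)\quad\text{in }L^2(\O)^2\text{ for every }t>0 .
\ee
By lower semicontinuity, $\bphi(t)$ is admissible and $\int_\O h(\phi(t))$ is locally bounded. Since $L^2(\O)^d$ is compactly embedded in $X'$, the second component of $z(\underline\bphi_\tau(t))+(0,f_\tau(t))$ converges strongly in $X'$. Proposition~\ref{prop:osc} therefore applies, at each fixed $t$, to any weakly convergent subsequence of $y_\tau(t)$. If $\eta>0$, then also $\phi\in H^1(0,T;L^2)$ and $v_\tau\wto\p_t\phi$ in $L^2(0,T;L^2)$.

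\subsection{Strong convergence of the porosity}

\begin{prop}\label{prop:strong}
Both $\phi_\tau$ and $\underline\phi_\tau$ converge to $\phi$ in $L^2(0,T;L^2(\O))$, for every $T>0$.
\end{prop}
\begin{proof}
Put $e_\tau=\phi_\tau-\phi$ and $\underline e_\tau=\underline\phi_\tau-\phi$. They are bounded in $L^\infty(0,T;L^2)$ and tend weakly to $0$ at each time. Relation~\eqref{eq:d1} reads
\be\label{eq:erreq}
\eta v_\tau+Me_\tau+h'(\phi_\tau)=\Pi_\tau+MbJ_\tau-M(\phi-\phi_r+b).
\ee
We fix $t\le T$, multiply by $e_\tau$, and integrate over $(0,t)\times\O$. The last term contributes $o(1)$ by dominated convergence. We examine the others in turn.

\emph{The pressure.} Let $L\ge1$. By~\eqref{eq:est2}, the functions $P_\tau(t')$ and $\psi(s_\tau(t'))$ for which $\Dd_\tau(t')\le L$ form relatively compact sets in $L^2(\O)$. So do the corresponding $\Pi_\tau=P_\tau-\beta(s_\tau)$, because $\beta\circ\psi^{-1}$ is continuous and bounded. Hence $\mathbf 1_{\{\Dd_\tau\le L\}}\int_\O\Pi_\tau e_\tau$ tends to $0$ at each time, and it is bounded. The remaining times contribute at most
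\[
C\int_{(0,T)\cap\{\Dd_\tau>L\}}\big(1+\sqrt{\Dd_\tau}\big)\le CL^{-1/2}.
\]
Since $L$ is arbitrary, $\int_0^t\int_\O\Pi_\tau e_\tau\to0$.

\emph{The barrier.} By convexity, $\int_\O h'(\phi_\tau)e_\tau\ge\int_\O(h(\phi_\tau)-h(\phi))$. By weak lower semicontinuity and Fatou's lemma, $\liminf\int_0^t\int_\O h'(\phi_\tau)e_\tau\ge0$.

\emph{The Jacobian.} We claim that, at each fixed time,
\be\label{eq:claim}
\Big(\int_\O MbJ_\tau e_\tau-\kappa\|\underline e_\tau\|_M\|e_\tau\|_M\Big)^+\longrightarrow0 .
\ee
Indeed, every subsequence has a further subsequence along which $y_\tau$ converges weakly to some $y$ at that time. Along it, \eqref{eq:osc} gives
\[
\int_\O MbJ_\tau e_\tau=\int_\O Mb(J_\tau-J)e_\tau+o(1)\le\kappa\|\underline e_\tau\|_M\|e_\tau\|_M+o(1).
\]
The expression in~\eqref{eq:claim} does not involve $y$, so the whole sequence converges. It is bounded, so~\eqref{eq:claim} also holds in $L^1(0,T)$.

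Next, $\int_0^t(\|\underline\phi_\tau\|_M^2-\|\phi_\tau\|_M^2)=O(\tau)$ by telescoping. With~\eqref{eq:weakconv}, this implies
\be\label{eq:shift}
\int_0^t\|\underline e_\tau\|_M^2=\int_0^t\|e_\tau\|_M^2+o(1).
\ee
Therefore $\int_0^t\int_\O MbJ_\tau e_\tau\le\kappa\int_0^t\|e_\tau\|_M^2+o(1)$.

\emph{The viscosity.} If $\eta>0$, then
\[
\int_0^t\!\!\int_\O v_\tau\phi_\tau\ge\tfrac12\|\phi_\tau(t)\|^2-\tfrac12\|\phi^0\|^2-C\sqrt\tau,\qquad
\int_0^t\!\!\int_\O v_\tau\phi\longrightarrow\tfrac12\|\phi(t)\|^2-\tfrac12\|\phi^0\|^2 .
\]
By~\eqref{eq:weakconv}, $\int_0^t\int_\O v_\tau e_\tau\ge\frac12\|e_\tau(t)\|^2+o(1)$.

Collecting these estimates, we find that for every $t\le T$
\[
\frac\eta2\|e_\tau(t)\|^2\le(\kappa-1)\int_0^t\|e_\tau\|_M^2+o(1).
\]
If $\eta=0$, then $\kappa<1$ and $e_\tau\to0$ in $L^2(0,T;L^2)$. If $\eta>0$, the bounded function $\mu(t)=\limsup_\tau\|e_\tau(t)\|^2$ satisfies $\mu(t)\le C\int_0^t\mu$ by Fatou's lemma. Hence $\mu=0$, and the same conclusion holds. The convergence of $\underline e_\tau$ follows from~\eqref{eq:shift}.
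\end{proof}

After extracting a further subsequence, we may assume that for a.e.\ $t>0$
\be\label{eq:goodt}
\phi_\tau(t)\to\phi(t)\quad\text{and}\quad\underline\phi_\tau(t)\to\phi(t)\quad\text{strongly in }L^2(\O).
\ee

\subsection{The limit at a fixed time}
Consider
\[
Z_\tau=\Big(u_\tau,\ P_\tau-P^D,\ \eta v_\tau,\ Q_{n,\tau},\ Q_{w,\tau},\ \psi(s_\tau)-\psi(s^D),\ \sqrt{\Dd_\tau},\ \eta\Pp_\tau\Big).
\]
It takes values in the separable reflexive space
\[
\Zz=X\times W^{1,q}_D\times L^2\times(L^q)^d\times(L^q)^d\times W^{1,q}_D\times\R^2 .
\]
By Proposition~\ref{prop:est}, it is bounded in $L^2(0,T;\Zz)$ for every $T$.

\begin{prop}\label{prop:fixed}
Let $t$ satisfy~\eqref{eq:goodt}. Let $(u,P-P^D,\sigma,Q_n,Q_w,\Psi,D,\Theta)$ be the weak limit of a subsequence of $Z_\tau(t)$, and let $y=x+u$. Then $\Psi=\psi(s(t))-\psi(s^D)$, and $(y,P,\sigma,Q_n,Q_w)$ is a response to $(\bphi(t),f(t))$. If $\eta>0$, then $\Theta=\eta\langle\rr(\sigma/\eta,Q),\Xi(y)\rangle$.
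\end{prop}
\begin{proof}
We omit $t$ and extract further subsequences freely. By Proposition~\ref{prop:osc}, $y$ minimizes $\Ee(\cdot;\bphi,f)$, $y_\tau\to y$ in $W^{1,m}$, and $J_\tau\to J$ in $L^2$. These strong convergences give the formula for $\Theta$.

The sequence $\psi(s_\tau)$ is bounded in $W^{1,q}$ and $\psi$ is strictly increasing. So $s_\tau$ converges a.e.\ to some $\tilde s$. By~\eqref{eq:goodt}, $\phi_{n,\tau}=\phi_\tau s_\tau\to\phi\tilde s$ in $L^2$. By~\eqref{eq:weakconv}, $\phi\tilde s=\phi_n$. Since $\phi>0$ a.e., we get $\tilde s=s$, which identifies $\Psi$.

By~\eqref{eq:d1}, $h'(\phi_\tau)$ is bounded in $L^2$. It converges a.e.\ to $h'(\phi)$, because $\phi\in I$ a.e. It thus converges weakly in $L^2$, and~\eqref{eq:R1} follows. Summing~\eqref{eq:d2} over $\a$, multiplying by $\eta$ and passing to the limit gives~\eqref{eq:R3}.

It remains to prove~\eqref{eq:R2}. The fields
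\[
Y_\tau=k_\a(s_\tau)\nabla(P_\tau-\rho_\a g\cdot y_\tau)+\epsilon_\a\nabla\psi(s_\tau)
\]
converge weakly in $L^q$ to $Y=k_\a(s)\nabla(P-\rho_\a g\cdot y)+\epsilon_\a\nabla\psi(s)$. Since $\Dd_\tau$ is bounded along the subsequence, \eqref{eq:est3} gives $\K_\tau Y_\tau\wto-Q_\a$ in $L^q$. Since $J>0$ and $\phi\in I$ a.e., we have $\K_\tau\to\K:=\K(x,\nabla y,\phi)$ a.e. By Egorov's theorem, outside a set of arbitrarily small measure $\K$ is bounded and the convergence is uniform. There, $\K_\tau Y_\tau\wto\K Y$. Hence $Q_\a=-\K Y$ a.e.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:relaxed}}
We use the following form of the fundamental theorem on Young measures, see~\cite{Balder,RS}.

\begin{lem}\label{lem:young}
Let $\Zz$ be a separable reflexive Banach space, and let $(Z^\nu)$ be bounded in $L^2(0,T;\Zz)$ for every $T$. There exist a subsequence and a map $Z$, belonging to $L^2((0,T)\times(0,1);\Zz)$ for every $T$, with the following properties.
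\begin{enumerate}[(i)]
\item For a.e.\ $(t,\omega)$, $Z(t,\omega)$ is the weak limit of a subsequence of $(Z^\nu(t))$.
\item $Z^\nu\wto\overline Z$ in $L^2(0,T;\Zz)$ for every $T$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\iota$ be a compact injective linear map from $\Zz$ into a separable Hilbert space $\mathcal H$. On bounded time intervals, the maps $(\iota Z^\nu,\|Z^\nu\|_\Zz)$ are tight in $\mathcal H\times\R$. By Prokhorov's theorem for Young measures~\cite{Balder}, a subsequence generates a measurable family of probability measures $\mu_t$. For a.e.\ $t$, $\mu_t$ is carried by the cluster points of the sequence at time $t$. Each cluster point has the form $(\iota z,L)$, where $z$ is a weak subsequential limit of $Z^\nu(t)$ and $\|z\|_\Zz\le L$. By lower semicontinuity, $\int_0^T\int L^2\d\mu_t\d t<\infty$.

We realize $\mu_t$ as the law of a jointly measurable function of $\omega\in(0,1)$, see~\cite[Lemma 3.22]{Kal}. Composing its first component with the Borel map $\iota^{-1}$ defines $Z$. The set of cluster points has a measurable graph, so (i) follows from Fubini's theorem. By equi-integrability, $\iota Z^\nu$ converges weakly to $\iota\overline Z$, which gives (ii).
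\end{proof}

We apply the lemma to $Z_\tau$. By (i) and Proposition~\ref{prop:fixed}, the resulting tuple $(y,P,\sigma,Q_n,Q_w)(t,\omega)$ is a response to $(\bphi(t),f(t))$ for a.e.\ $(t,\omega)$. It has the required integrability, and so does $\psi(s)-\psi(s^D)$. We sum~\eqref{eq:d2} over $j$ and use~\eqref{eq:weakconv} and (ii). This gives~\eqref{eq:cons} with $\overline Q_\a$, so we have a relaxed solution.

If the minimizer is unique for a.e.\ $t$, then $y$ does not depend on $\omega$. For fixed $(\bphi,y)$, the relations~\eqref{eq:R1}--\eqref{eq:R3} are affine in $(P,\sigma,Q)$. Hence $(y,\overline P,\overline\sigma,\overline Q_n,\overline Q_w)$ is a response, and we obtain a weak solution. \qed

\section{Concluding the proof of Theorem~\ref{thm:main}}

Let $\eta>0$, and consider the relaxed solution built in Section~\ref{sec:limit}. Write
\[
\rr(t,\omega)=\rr(\sigma/\eta,Q),\qquad \Xi(t,\omega)=\Xi(y(t,\omega)),\qquad \ell(t)=z(\bphi(t))+(0,f(t)).
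\]
By~\eqref{eq:cons} and~\eqref{eq:R3},
\be\label{eq:zdot}
z(\bphi)\in H^1_\loc(\R_+;\Ll),\qquad \frac{\rm d}{{\rm d}t}z(\bphi)=\overline\rr .
\ee

\subsection{Case (b)}
If $f\in\Rr$, then~\eqref{eq:zdot} and Proposition~\ref{prop:unique} show that the minimizer is unique for a.e.\ $t$. The last statement of Theorem~\ref{thm:relaxed} provides a weak solution. The properties of $\Rr$ and $f_\star$ were proved in Lemma~\ref{lem:R}.

\subsection{Case (a)}
Here $q=q'=2$. Minimizers may be non-unique, but we show that the fluxes do not depend on $\omega$.

Let $T$ satisfy~\eqref{eq:goodt}, and let $t_j$ be the first grid point with $t_j\ge T$. Then $\ell^j\to\ell(T)$ in $\Ll$. Summing~\eqref{eq:work} gives
\[
\int_0^{t_j}\big(\Pp_\tau+\langle\dot f,u_\tau\rangle\big)\d t\le V(\ell^j)-V(\ell(0)).
\]
By Lemma~\ref{lem:young} and Proposition~\ref{prop:fixed}, $\Pp_\tau$ converges weakly in $L^2_\loc(\R_+)$ to $\overline{\langle\rr,\Xi\rangle}$. Also, $u_\tau$ is bounded in $L^\infty_\loc(\R_+;X)$ and converges weakly to $\overline u$. Therefore
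\be\label{eq:upper}
\int_0^T\Big(\overline{\langle\rr,\Xi\rangle}+\langle\dot f,\overline u\rangle\Big)\d t\le V(\ell(T))-V(\ell(0)).
\ee

On the other hand, $\ell$ and $V\circ\ell$ are absolutely continuous. Let $t$ be a point where both are differentiable, and let $y\in\Mm(\ell(t))$. By~\eqref{eq:convex}, the function $t'\mapsto V(\ell(t'))-\langle\ell(t'),\Xi(y)\rangle$ is minimal at $t'=t$. Hence $\frac{\rm d}{{\rm d}t}V(\ell)=\langle\dot\ell,\Xi(y)\rangle$ for every minimizer $y$. We average in $\omega$ and use~\eqref{eq:zdot}:
\[
V(\ell(T))-V(\ell(0))=\int_0^T\Big(\langle\overline\rr,\overline\Xi\rangle+\langle\dot f,\overline u\rangle\Big)\d t .
\]
Subtracting this from~\eqref{eq:upper}, we obtain
\be\label{eq:cov}
\int_0^T\!\!\int_0^1\!\!\int_0^1\langle\rr-\rr',\Xi-\Xi'\rangle\d\omega\d\omega'\d t
=2\int_0^T\Big(\overline{\langle\rr,\Xi\rangle}-\langle\overline\rr,\overline\Xi\rangle\Big)\d t\le0,
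\ee
where primes denote values at $(t,\omega')$.

We now compute the integrand. The two responses share the same $\bphi(t)$, and therefore the same permeability. Set $\delta_\a=P-P'-\rho_\a g\cdot(u-u')\in H^1_D(\O)$. Then~\eqref{eq:R1} and~\eqref{eq:R2} give
\[
Mb(J-J')=(\sigma-\sigma')-(P-P'),\qquad Q_\a-Q_\a'=-k_\a(s)\K\nabla\delta_\a .
\]
Using~\eqref{eq:R3} with $\zeta=P-P'$, we find
\begin{align*}
\langle\rr-\rr',\Xi-\Xi'\rangle
&=\frac1\eta\|\sigma-\sigma'\|^2-\frac1\eta\int_\O(\sigma-\sigma')(P-P')+\sum_\a\rho_\a\int_\O(Q_\a-Q_\a')\cdot\nabla\big(g\cdot(u-u')\big)\\
&=\frac1\eta\|\sigma-\sigma'\|^2+\sum_\a\int_\O k_\a(s)\K\nabla\delta_\a\cdot\nabla\delta_\a\ \ge0 .
\end{align*}
By~\eqref{eq:cov}, this quantity vanishes for a.e.\ $(t,\omega,\omega')$ with $t<T$. Since $T$ can be taken arbitrarily large, $Q_\a(t,\omega)=\overline Q_\a(t)$ for a.e.\ $(t,\omega)$.

By Fubini's theorem, for a.e.\ fixed $\omega$ the map $t\mapsto(y,P,\sigma,Q_n,Q_w)(t,\omega)$ is locally square integrable, is a response for a.e.\ $t$, and satisfies~\eqref{eq:cons} with its own fluxes. Any such $\omega$ gives a global weak solution. The proof of Theorem~\ref{thm:main} is complete. \qed

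\section{Conclusion and prospects}

We have shown that two-phase poromechanics at finite strain has global solutions for simple polyconvex materials. No regularity of the deformation beyond finite energy is used. Its role is played by minimality, which bounds the oscillations of the Jacobian by those of the porosity. The solutions are limits of a staggered scheme that alternates an undrained elastic minimization with a flow step at fixed strain.

Three questions remain open. The first is the inviscid problem. Under~\eqref{eq:weakc}, the argument of case (a) would need a chain rule for the minimal energy along curves whose porosity has no time derivative in $L^2$. For stronger coupling we cannot exclude spatial oscillations. The second is the limit $M\to\infty$ of incompressible grains, in which the Gronwall constant of Proposition~\ref{prop:strong} blows up. The third is whether the restriction on the load in case (b) is necessary for Darcy's law itself. Remark~\ref{rem:toy} only shows that the gradient flow structure is not enough to remove it.

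\end{document}
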